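\documentclass[12pt]{amsart}
\usepackage{enumerate,fullpage,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Boxb}{\Box_b}
\newcommand{\ord}{\langle D\rangle}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Pointwise Bounds for the Fundamental Solution to $\Box_b$ on Arbitrary Quadric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boggess and Raich estimated the complex Green operator on quadrics in $\C^n\times\C^m$ whose directional Levi forms are all nondegenerate. We remove the nondegeneracy hypothesis. For every quadric and every form degree in which the canonical kernel exists, we 1) bound the kernel and its derivatives by an explicit integral over a family of control distances, with constants independent of the quadric, 2) prove a matching lower bound along $\C^n\times\{0\}$ in the solvable degrees, and 3) decide exactly when the Boggess--Raich estimate holds. For generic quadrics of any codimension we prove a finer bound, which is finite precisely where the kernel is smooth.
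\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of the complex Green operator $N$ on a quadric
\[
M=\{(z,w)\in\C^n\times\C^m:\Imm w=\phi(z,z)\},
\]
where $\phi$ is a $\C^m$-valued Hermitian form. For $\lambda\in\R^m$, let $A_\lambda$ be the Hermitian matrix of the directional Levi form, so that $\lambda\cdot\phi(z,z)=z^*A_\lambda z$. We regard $M$ as a Lie group $G=\C^n\times\R^m$ with points $x=(z,t)$, norm $\rho(z,t)=\max\{|z|,|t|^{1/2}\}$, and homogeneous dimension $Q=2(n+m)$. If $S$ is the orthogonal projection onto the null space of the Kohn Laplacian $\Boxb$ on $(0,q)$-forms, then
\begin{equation}\label{eq:N}
N=\int_0^\infty e^{-s\Boxb}(1-S)\,ds.
\end{equation}
We use the same letters for these operators and their matrix-valued convolution kernels.

Boggess and Raich \cite[Theorem 2.1]{BR4} proved that if $A_\nu$ is invertible for every unit vector $\nu$, then
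\begin{equation}\label{eq:BR}
|DN(x)|\le C_D\,\rho(x)^{2-Q-\ord}
\end{equation}
for each derivative $D$ of weighted order $\ord$. The same estimate follows from Folland's theory \cite{Fol} whenever $\Boxb$ is hypoelliptic, a property characterized by Peloso and Ricci \cite{PR}. Outside these two cases, the pointwise estimates known to us concern special families. Nagel, Ricci, and Stein \cite{NRS} treat simultaneously diagonal Levi forms. Boggess and Raich treat one quadric of codimension two in $\C^4$ \cite{BR3}, and nondegenerate quadrics with null variables adjoined \cite{BRn}. In these families $N$ has singularities away from the origin, and the geometry that governs $N$ in general is left open in \cite{BR4}.

We show that a family of control distances should replace the single norm $\rho$. Each matrix $|A_\nu|+s^{-1}$ is a Hermitian metric on $\C^n$ and so defines a control distance on $G$. Our main theorem bounds $N$ by the integral, in $\nu$ and $s$, of the expressions \eqref{eq:BR} formed with these distances. It contains the theorem of \cite{BR4}, and the short computations of Section \ref{sec:ex} turn it into closed form bounds. We also prove that $N$ is not even locally integrable unless $\Boxb$ is hypoelliptic or the hypothesis of \cite{BR4} holds.

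The proofs start from the heat kernel computed in \cite{BRh,BR1}. Writing it through matrix functions and minors, so that eigenvectors do not appear, is an idea of \cite{BR4}. The new ingredient is an estimate for this kernel at non-Hermitian matrices that is uniform as eigenvalues degenerate. Its proof is a finite dimensional relative of McIntosh's quadratic estimates \cite{McI}. Our decomposition of the frequency space is modeled on the Whitney decompositions of symmetric cones (see \cite{BBGR}), and the use of resolution of singularities in Section \ref{sec:ae} follows Aizenbud and Drinfeld \cite{AD}.

Section \ref{sec:main} contains the statements and Section \ref{sec:not} the preliminaries. The basic estimate is proved in Section \ref{sec:complex}. Sections \ref{sec:gen}--\ref{sec:ae} prove the four theorems in order, and Section \ref{sec:ex} gives examples.

\section{Main Results}\label{sec:main}

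We assume that $\lambda\mapsto A_\lambda$ is injective. This only removes a factor $\R^k$ from $M$, in which $N$ is a Dirac mass. Fix $0\le q\le n$. For a Hermitian matrix $A$ with eigenvalues $\mu_1\ge\dots\ge\mu_n$, put $\mu_0=+\infty$, $\mu_{n+1}=-\infty$, and
\[
\kappa(A)=\min\{\mu_q,-\mu_{q+1}\},\qquad \gamma(A)=|\kappa(A)|,\qquad \kappa^-(A)=\max\{-\kappa(A),0\}.
\]
Thus $\gamma(A)$ is the modulus of an eigenvalue, and $\kappa(A)>0$ exactly when $A$ has $q$ positive and $n-q$ negative eigenvalues. We abbreviate $\kappa(A_\lambda)$ to $\kappa(\lambda)$, and so on. The set of \emph{bad directions} is
\[
\B=\{\nu\in S^{m-1}:\gamma(\nu)=0\}.
\]
By Lemma \ref{lem:conv}, the integral \eqref{eq:N} defines a tempered distribution unless $\B$ has positive measure and the maximal rank of $A_\lambda$ is $n-1$. In that case it diverges, as it does for the Laplacian in the plane. \emph{All four theorems concern an arbitrary quadric and degree for which \eqref{eq:N} converges.}

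For a positive definite matrix $W$, define
\[
|z|_W=(z^*Wz)^{1/2},\qquad |t|_W=\sup\{\eta\cdot t:-W\le A_\eta\le W\},\qquad \rho_W(z,t)^2=|z|_W^2+|t|_W.
\]
The unit ball of $|t|_W$ is the convex hull of the vectors $\pm\phi(v,v)$ with $|v|_W=1$, so $\rho_W$ is comparable to the control distance of the metric $W$. For a constant coefficient derivative $D=\p_{v_1}\cdots\p_{v_k}\p_{\tau_1}\cdots\p_{\tau_l}$, with $v_i\in\C^n=\R^{2n}$ and $\tau_j\in\R^m$, set
\[
\ord=k+2l,\qquad [D]_W=\prod_i|v_i|_W\prod_j|\tau_j|_W.
\]
Scalars are identified with multiples of the identity matrix, and $|A|=\sqrt{A^2}$. Put $W(\lambda,s)=|A_\lambda|+s^{-1}$. We call $W(\nu,s)$ \emph{admissible} if $\nu\in S^{m-1}$ and $0<s<1/\gamma(\nu)$, and we define
\begin{equation}\label{eq:E}
\E_D(x)=\int_{S^{m-1}}\int_0^{1/\gamma(\nu)}\frac{[D]_{W(\nu,s)}\det W(\nu,s)}{\rho_{W(\nu,s)}(x)^{Q-2+\ord}}\,ds\,d\nu .
\end{equation}
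We write $\E$ when there are no derivatives. Let $\Omega$ be the set of $x$ for which $\rho_W(x)$ has a positive lower bound over all admissible $W$. It is open, and it contains each $(z,t)\ne0$ for which no $\nu\in\B$ satisfies both $A_\nu z=0$ and $\nu\cdot t=0$ (see Section \ref{sec:weights}).

\begin{thm}\label{thm:main}
The kernel $N$ is smooth on $\Omega$, and each $\E_D$ is locally bounded there.
\begin{enumerate}[1.]
\item There is a constant $C$, depending only on $n$, $m$, and $\ord$, so that
\[
|DN(x)|\le C\,\E_D(x),\qquad x\in\Omega.
\]
\item Suppose that $S=0$, that is, $\Boxb$ is solvable. There is a constant $c>0$, depending only on $n$ and $m$, so that
\[
|N(z,t)|\ge c\,\E(z,t)
\]
whenever $(z,0)\in\Omega$ and $|t|_W\le c|z|_W^2$ for all admissible $W$. In particular, $|N(z,0)|\approx\sup_t|N(z,t)|\approx\E(z,0)$ for these $z$.
\end{enumerate}
\end{thm}

If $\B$ is empty, then $W(\nu,s)\approx s^{-1}$ in \eqref{eq:E} and $s$ is bounded, so part 1 becomes \eqref{eq:BR}. The next result says that \eqref{eq:BR} holds in no other case.

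\begin{thm}\label{thm:iff}
The following are equivalent.
\begin{enumerate}[1.]
\item The estimate \eqref{eq:BR} holds on $G\setminus\{0\}$ for every $D$.
\item The restriction of $N$ to $G\setminus\{0\}$ is a locally integrable function.
\item $\B=\emptyset$.
\item Either every $A_\nu$ is invertible, or $\Boxb$ is hypoelliptic on $(0,q)$-forms.
\end{enumerate}
\end{thm}

When $\B$ is curved, there is cancellation between nearby directions which \eqref{eq:E} does not record. We capture it for generic quadrics. Call $M$ \emph{transversal} if, for each $\nu\in\B$, every Hermitian form on $\ker A_\nu$ is the restriction of some $A_\eta$. This says that $\nu\mapsto A_\nu$ is transverse along $\B$ to the manifolds of matrices of fixed rank. By parametric transversality it holds for almost every $\phi$, for all $n$, $q$, and $m\le n^2$. Put
\[
G_\nu=\ker A_\nu\times\operatorname{span}_\R\{\phi(v,v):v\in\ker A_\nu\},\qquad \Sigma=\{0\}\cup\bigcup_{\nu\in\B}G_\nu.
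\]

\begin{thm}\label{thm:trans}
If $M$ is transversal, then the singular support of $N$ is $\Sigma$. For all $D$ and $K$ there is a constant $C$ so that, if $\rho(x)=1$ and $x\notin\Sigma$, then
\begin{equation}\label{eq:trans}
|DN(x)|\le C\int_{\gamma(\lambda)\le1}\frac{[D]_{W(\lambda,1)}\det W(\lambda,1)}{(1+\rho_{W(\lambda,1)}(x)^2)^K}\,d\lambda .
\end{equation}
For large $K$, the right side is locally bounded off $\Sigma$ and is at most a constant times $\E_D(x)$.
\end{thm}

The normalization $\rho(x)=1$ is harmless, since $N$ is homogeneous of degree $2-Q$. Without transversality we still have a bound that is finite almost everywhere, even if $\Omega$ is small.

\begin{thm}\label{thm:ae}
There is a continuous function $\omega\ge0$ on $\R^m$, homogeneous of degree one and positive almost everywhere, so that $N$ is smooth where $\omega(t)>0$ and satisfies
\[
|DN(z,t)|\le C_D\big(\omega(t)/\rho(z,t)\big)^{2-Q-\ord}.
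\]
\end{thm}

\begin{rem}
We do not claim that these bounds are two-sided at every point. The lower bound is proved only in the region of Theorem \ref{thm:main}, part 2, and the singular set is identified only for transversal quadrics. Example \ref{ex:free} shows that \eqref{eq:trans} can be strictly better than Theorem \ref{thm:main}.
\end{rem}

\section{Notation and Hypotheses}\label{sec:not}

The letters $c$ and $C$ denote positive constants that may change from line to line. For positive matrices, $W\approx W'$ means $cW\le W'\le CW$.

\subsection{The heat kernel}
For an $n\times n$ matrix $Z$, a column vector $z$, and a row vector $z'$, let
\begin{equation}\label{eq:F}
F_s(Z;z,z')=\det\Big(\frac{2Z}{e^{2sZ}-1}\Big)\,\Lambda^q(e^{2sZ})\,\exp\big(-z'Z\coth(sZ)z\big),
\end{equation}
where $\Lambda^q$ is the matrix of $q\times q$ minors. The singularities at the eigenvalue $0$ are removable. By \cite{BRh} (see also \cite[Section 3]{BR1}), the kernel of $e^{-s\Boxb}$ is
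\[
H_s(z,t)=\frac{1}{\pi^n(2\pi)^m}\int_{\R^m}F_s(A_\lambda;z,z^*)e^{i\lambda\cdot t}\,d\lambda
\]
in the sense of distributions. The kernel $S$ is obtained in the same way from $F_\infty=\lim_{s\to\infty}F_s$, and $\Boxb N=\delta_0-S$. The cited formula is written in an eigenbasis of $A=A_\lambda$. In that basis $F_s(A;z,z^*)$ is diagonal, and its entry for the increasing $q$-tuple $L$ is
\begin{equation}\label{eq:diag}
e^{-2se_L}\prod_{j=1}^n\frac{2|\mu_j|}{1-e^{-2s|\mu_j|}}\,e^{-\mu_j\coth(s\mu_j)|z_j|^2},\qquad e_L=\sum_{j\in L}\mu_j^-+\sum_{j\notin L}\mu_j^+ .
\end{equation}

\begin{lem}\label{lem:real}
Let $A$ be Hermitian and $W=|A|+s^{-1}$. Then $W/2\le A\coth(sA)\le W$. The matrix $F_s=F_s(A;z,z^*)$ is positive, $F_\infty=0$ unless $\kappa(A)>0$, and
\begin{gather}
c\det W\,e^{-2ns\kappa^--|z|_W^2}\le\tr F_s\le C\det W\,e^{-2s\kappa^--|z|_W^2/2},\label{eq:real1}\\
|F_s-F_\infty|\le C\det W\,e^{-2s\gamma}.\label{eq:real2}
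\end{gather}
The constants depend only on $n$.
\end{lem}

\begin{proof}
For $u\ge0$ we have $\max\{1,u\}\le u\coth u\le1+u$ and $2u/(1-e^{-2u})\approx1+u$. The smallest $e_L$ occurs for $L=(1,\dots,q)$ and lies between $\kappa^-$ and $n\kappa^-$. This proves \eqref{eq:real1}. If $\kappa\le0$, the right side of \eqref{eq:real1} tends to $0$ as $s\to\infty$, and \eqref{eq:real2} follows. If $0<s\kappa\le1$, we estimate $F_s$ and $F_\infty$ separately. If $s\kappa>1$, then every $|\mu_j|\ge\gamma$, and $e_L\ge\gamma$ for $L\ne(1,\dots,q)$. In the remaining entry, $(1-e^{-2s|\mu_j|})^{-1}$ and $\coth(s|\mu_j|)$ are $1+O(e^{-2s\gamma})$, which gives \eqref{eq:real2}.
\end{proof}

\subsection{The complex Green operator}
Let $\mu\le\gamma(A)$ be the modulus of an eigenvalue of $A$. For $s\ge1$ we have $\det(|A|+s^{-1})\le(\mu+s^{-1})\det(|A|+1)$ and $2s\gamma\ge\gamma+s\mu$. Hence
\begin{equation}\label{eq:log}
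\int_1^\infty\det(|A|+s^{-1})e^{-cs\gamma(A)}\,ds\le C\det(|A|+1)\,e^{-c\gamma(A)/2}\Big(1+\log^+\frac1\mu\Big).
\end{equation}
Denote the left side by $w(\lambda)$ when $A=A_\lambda$. The value of $c>0$ will not matter.

\begin{lem}\label{lem:conv}
If $\B$ has positive measure and the maximal rank of $A_\lambda$ is $n-1$, then \eqref{eq:N} diverges. In all other cases $w$ is integrable on $S^{m-1}$, and \eqref{eq:N} converges in the space of tempered distributions.
\end{lem}

\begin{proof}
In the first case $S=0$. On a set of $\lambda$ of positive measure, \eqref{eq:real1} gives $\tr F_s\ge c(\lambda,z)/s$ for $s\ge1$. So the integral diverges when tested against a Gaussian.

If $\B$ has measure zero, then the semialgebraic cone $\{\gamma=0\}$ lies in the zero set of a nonzero homogeneous polynomial $g$. By \L ojasiewicz's inequality, $\gamma\ge c|g|^k$ on the sphere for some $k$. Thus $\log\gamma$ is integrable there, and we apply \eqref{eq:log} with $\mu=\gamma$. If $\B$ has positive measure, then $\det A_\lambda\equiv0$, so in the remaining case all ranks are at most $n-2$ and $w\le C(1+|\lambda|)^n$. Either way, $w$ is integrable on the sphere and against rapidly decreasing functions on $\R^m$. Convergence follows from \eqref{eq:real2} for $s\ge1$, and from $\int(|F_s|+|F_\infty|)\,dz\le C$ for $s\le1$.
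\end{proof}

Fix a smooth, compactly supported function $0\le\chi\le1$ on the Hermitian matrices which equals $1$ near $0$. Let $\chi_R(\lambda)=\chi(A_\lambda/R)$, and define $H_{s,R}$ and $S_R$ by inserting $\chi_R$ into the integrals for $H_s$ and $S$. By the proof of Lemma \ref{lem:conv}, the smooth functions
\[
N_R=\int_{1/R}^R(H_{s,R}-S_R)\,ds,\qquad R\ge1,
\]
converge to $N$ as distributions. If on some open set every $DN_R$ is locally bounded uniformly in $R$, then $N$ is smooth there and $DN_R\to DN$ locally uniformly. It is therefore enough to estimate $N_R$.

\subsection{Derivatives and weights}\label{sec:weights}
Let $\hat D$ be obtained from $D$ by replacing each $\p_\tau$ with $i\lambda\cdot\tau$. For $\eta\in\C^m$, put $\|\eta\|_W=\|W^{-1/2}A_\eta W^{-1/2}\|$. On $\R^m$ this norm is dual to $|t|_W$, and $\|\lambda\|_W\le1$ if $W\ge|A_\lambda|$. With $x$ and $D$ fixed, let
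\[
J_K(W)=[D]_W\det W\,(1+\rho_W(x)^2)^{-K}.
\]
Both $|z|_W^2$ and $|t|_W$ are increasing and homogeneous of degree one in $W$. So if $W\le W'\le TW$, then
\begin{equation}\label{eq:J}
T^{-K}J_K(W)\le J_K(W')\le T^{n+\ord/2}J_K(W).
\end{equation}
Since $W(r\nu,s/r)=rW(\nu,s)$, polar coordinates give, for $K\ge n+m+\ord$,
\begin{equation}\label{eq:polar}
\int_{\R^m}\int_0^{1/\gamma(\lambda)}J_K(W(\lambda,s))\,ds\,d\lambda=\E_D(x)\int_0^\infty\frac{r^{n+m-2+\ord/2}}{(1+r)^K}\,dr.
\end{equation}

For $s\le1$ we have $W(\nu,s)\approx s^{-1}$, and for $s\ge1$ the functions $\rho_{W(\nu,s)}$ are equicontinuous. Hence $\Omega$ is open. On a compact subset of $\Omega$, the integrand in \eqref{eq:E} is $O(s^{m-1})$ for $s\le1$ and $O(\det W)$ for $s\ge1$. Thus $\E_D$ is locally bounded on $\Omega$, by Lemma \ref{lem:conv}. Finally, an admissible $W=W(\nu,s)$ satisfies $\rho_W^2\ge z^*|A_\nu|z+|\nu\cdot t|$ and $\rho_W^2\ge c\gamma(\nu)\rho^2$. This gives the inclusion stated before Theorem \ref{thm:main}.

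\section{Analysis of $F_s$ at Complex Arguments}\label{sec:complex}

All constants in this section depend only on $n$. Fix a Hermitian matrix $A$, a time $s>0$, and $z\in\C^n$. Let $W=|A|+s^{-1}$, $\kappa=\kappa(A)$, and $\gamma=\gamma(A)$. A \emph{perturbation} $p=(B,X,X',\xi,\xi')$ consists of three complex matrices, a column vector, and a row vector. Its norm is
\[
\|p\|=\max\big\{\|W^{-1/2}BW^{-1/2}\|,\ \|X\|,\ \|X'\|,\ |W^{1/2}\xi|,\ |\xi'W^{1/2}|\big\}.
\]
Put $P=1+X$, $P'=1+X'$, and
\[
Z=P'(A+B)P,\qquad f_s(p)=F_s\big(Z;\,P^{-1}(z+\xi),\,(z^*+\xi')P'^{-1}\big).
\]
We call $p$ \emph{real} if $B=B^*$, $X'=X^*$, and $\xi'=\xi^*$. The real perturbations are the fixed points of an isometric conjugation. For real $p$ the matrix $Z$ is Hermitian, so $f_\infty(p)$ is also defined.

\begin{prop}\label{prop:key}
There is an $\eps>0$ so that the following hold on the ball $\|p\|<\eps$.
\begin{enumerate}[1.]
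\item For real $p$, we have $|Z|+s^{-1}\approx P^*WP$ and $|\kappa(Z)-\kappa|\le\frac14(\gamma+s^{-1})$.
\item The function $f_s$ is holomorphic, and $|f_s|\le C\det W\,e^{-cs\kappa^--c|z|_W^2}$.
\item If $s\kappa\ge1$, then $f_\infty$ has a holomorphic extension, and
\[
|f_\infty|\le C\det W\,e^{-c|z|_W^2},\qquad |f_s-f_\infty|\le C\det W\,e^{-cs\gamma-c|z|_W^2}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Since $F_s(Z;z,z')=s^{-n}F_1(sZ;s^{-1/2}z,s^{-1/2}z')$, we may take $s=1$. We shrink $\eps$ finitely many times.

\emph{Step 1: resolvents.} Put $A'=A+B$ and $h=P'^{-1}P^{-1}=1+O(\eps)$. Then $Z+iy=P'(A'+iyh)P$. Let $y$ be real with $|y|\ge1$, and let $V=(|A|+|y|)^{-1/2}$. The inverse of $V(A+iy)V$ has norm at most $\sqrt2$, while $V(B+iy(h-1))V=O(\eps)$. So $R_y=(A'+iyh)^{-1}$ exists and $\|R_y\|\le C/|y|$. In particular, the spectrum of $Z$ avoids the poles of $u\coth u$ and $\tanh u$, and $f_1$ is holomorphic.

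Let $w_1,\dots,w_n$ be the eigenvalues of $W$, and put
\[
b(y)^2=\sum_{j=1}^n\frac{w_j}{(w_j+|y|)^2},\qquad\text{so that}\qquad\sum_{k=1}^\infty b(\pi k/2)^2\le\frac2\pi\int_0^\infty b(y)^2\,dy\le n.
\]
We have $\|W^{1/2}(A+iy)^{-1}\|\le Cb(y)$ and $\|W^{1/2}(A+iy)^{-1}W^{1/2}\|\le\sqrt2$. The identity
\[
R_y=(A+iy)^{-1}\big(1-iy(h-1)R_y-BR_y\big)
\]
therefore gives $\|W^{1/2}R_y\|\le Cb(y)+\sqrt2\,\eps\|W^{1/2}R_y\|$. We absorb the last term and argue in the same way with adjoints, to get
\begin{equation}\label{eq:res}
\|W^{1/2}R_y\|+\|R_yW^{1/2}\|\le Cb(y).
\end{equation}

\emph{Step 2: the exponent and the amplitude.} The partial fraction expansions of $u\coth u$ and $\tanh u$ yield
\begin{align*}
\Psi:=P'^{-1}(Z\coth Z)P^{-1}&=h+2\sum_{y=\pi,2\pi,\dots}A'R_y\,h\,R_{-y}A',\\
P(\tanh Z)P'&=2\sum_{y=\pi/2,3\pi/2,\dots}R_yA'R_{-y}.
\end{align*}
Since $\|W^{-1/2}A'W^{-1/2}\|\le2$, estimate \eqref{eq:res} shows that $W^{-1/2}\Psi W^{-1/2}$ and $T=\tanh Z$ are uniformly bounded. At $p=0$ the first of these matrices lies between $1/2$ and $1$. By the Schwarz lemma, it differs from that value by at most $1/4$ on a smaller ball. Hence
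\[
\Rre\,(z^*+\xi')\Psi(z+\xi)\ge\tfrac18|z|_W^2-C.
\]
The factor in front of the exponential in \eqref{eq:F} equals
\[
\det(Z\coth Z)\,\Lambda^q(1+T)\,\big[\det(1-T)\,\Lambda^q((1-T)^{-1})\big].
\]
By Jacobi's identity, the entries of the bracket are minors of $1-T$ up to sign. Also $|\det(Z\coth Z)|\le C\det W$. We conclude that
\begin{equation}\label{eq:crude}
|f_1(p)|\le C\det W\,e^{-|z|_W^2/8}.
\end{equation}

\emph{Step 3: real perturbations.} For real $p$, Step 2 gives $|Z|+1\approx Z\coth Z\approx P^*WP$. We also have $A-\eps W\le A+B\le A+\eps W$. By the min-max principle,
\[
|\mu_j(Z)-\mu_j(A)|\le4\eps(|\mu_j(A)|+1).
\]
The functions $u\pm4\eps(|u|+1)$ are increasing, so the same inequality holds for $\kappa$. This proves part 1.

\emph{Step 4: exponential decay.} Suppose that $f$ is holomorphic on $\|p\|<\eps$, that $|f|\le M_1$, and that $|f|\le M_2$ at real points. Write $p=p_1+ip_2$ with $p_1,p_2$ real. If $\|p\|<\eps/4$, we can apply the two constants theorem to $\zeta\mapsto f(p_1+\zeta p_2)$ on the upper half of the disc $|\zeta|<3$. This gives
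\begin{equation}\label{eq:two}
|f(p)|\le M_1^{1-\theta}M_2^\theta
\end{equation}
with an absolute constant $\theta\in(0,1)$. By part 1 and \eqref{eq:real1}, $|f_1|\le C\det We^{-\kappa^-}$ at real points. Together with \eqref{eq:crude} and \eqref{eq:two}, this proves part 2.

Now let $\kappa\ge1$. For $s'\ge1$ we have $W/2\le|A|+1/s'\le W$. By part 2, the functions $f_{s'}$ are bounded by $C\det We^{-c|z|_W^2}$ on one fixed ball. They converge at real points as $s'\to\infty$, so by Vitali's theorem they converge on the ball. The limit is the required extension of $f_\infty$. By part 1 and \eqref{eq:real2}, $|f_1-f_\infty|\le C\det We^{-\gamma}$ at real points, and \eqref{eq:two} completes the proof.
\end{proof}

The restriction $s\kappa\ge1$ can be dropped for perturbations that preserve the signature.

\begin{cor}\label{cor:key}
Let $B=|A|^{1/2}B_1|A|^{1/2}$, with $\|B_1\|<\eps$ and $\|p\|<\eps$. For every $A$ and $s$, the function $f_\infty$ extends holomorphically in $(B_1,X,X',\xi,\xi')$, and
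\[
|f_\infty|\le C\det W\,e^{-cs\kappa^--cz^*|A|z},\qquad|f_s-f_\infty|\le C\det W\,e^{-cs\gamma-cz^*|A|z}.
\]
\end{cor}

\begin{proof}
At real points $A-\eps|A|\le A+B\le A+\eps|A|$, so $Z$ has the signature of $A$. If $\kappa\le0$, then $f_\infty=0$ and part 2 applies. If $s\kappa\ge1$, part 3 applies. If $0<s\kappa<1$, we estimate $f_s$ by part 2, and $f_\infty$ by part 3 at the time $1/\kappa$. This is allowed because $|A|\le|A|+\kappa\le W$.
\end{proof}

\section{The General Case}\label{sec:gen}

In this section the constants depend only on $n$, $m$, $\ord$, and $K$.

Let $\lambda\mapsto W_\lambda$ be a family of positive matrices on an open set $U\subset\R^m$. We call it \emph{slowly varying} if $\|\lambda'-\lambda\|_{W_\lambda}<\eps$ implies $\lambda'\in U$ and $W_{\lambda'}\approx W_\lambda$. Given such a family and $0<\delta<\eps$, \cite[Theorem 1.4.10]{Hor} provides a partition of unity $\{\varphi_j\}$ on $U$ with the following properties. Each $\varphi_j$ is supported in a \emph{cell} $U_j=\{\|\lambda-\lambda_j\|_{W_{\lambda_j}}<\delta\}$, the cells have bounded overlap, and
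\begin{equation}\label{eq:symb}
|\p_\eta^k\varphi_j(\lambda)|\le C_k\|\eta\|_{W_\lambda}^k.
\end{equation}
The bounds depend only on $m$, $k$, $\delta$, and the constants of slow variation.

By Proposition \ref{prop:key}, part 1, the family $W(\lambda,s)$ is slowly varying on $\R^m$, uniformly in $s$. The same statement at the time $1/\kappa(\lambda)$ shows that $|A_\lambda|$ is slowly varying on $\{\kappa>0\}$. If $R\ge1/s$, then $\chi_R$ satisfies \eqref{eq:symb} for both families, because $\|A_\eta\|\le\|W\|\,\|\eta\|_W$ and $\|W\|\le CR$ on its support.

\begin{lem}\label{lem:heat}
If $R\ge1/s$, then for all $x$ and $K$,
\begin{align}
|DH_{s,R}(x)|&\le C\int_{\R^m}e^{-cs\kappa^-}J_K(W(\lambda,s))\,d\lambda,\label{eq:heat1}\\
|D(H_{s,R}-S_R)(x)|&\le C\int_{\R^m}e^{-cs\gamma}J_K(W(\lambda,s))\,d\lambda+C\int_{0<s\kappa<2}J_K(|A_\lambda|)\,d\lambda.\label{eq:heat2}
\end{align}
\end{lem}

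\begin{proof}
Take the partition for $W(\lambda,s)$ with $\delta=\eps/2$, and put $W_j=W(\lambda_j,s)$. Apply Proposition \ref{prop:key}, part 2, with $A=A_{\lambda_j}$, $B=A_{\zeta-\lambda_j}$ for $\zeta\in\C^m$, and $X=X'=0$. By Cauchy's estimates in $(\xi,\xi')$, each $\p_v$ costs a factor $C|v|_{W_j}$. Since $\|\zeta\|_{W_j}\le2$, we also have $|\zeta\cdot\tau|\le4|\tau|_{W_j}$. Cauchy's estimates in $\zeta$ now give, on $U_j$,
\[
|\p_\eta^k\hat DF_s|\le C_k\|\eta\|_{W_j}^k[D]_{W_j}\det W_j\,e^{-cs\kappa^-(\lambda_j)-c|z|_{W_j}^2}.
\]
Choose a real $\eta$ with $\|\eta\|_{W_j}=1$ and $\eta\cdot t=|t|_{W_j}$. If $|t|_{W_j}\ge1$, integrate by parts $K$ times in this direction. In either case,
\[
\Big|\int\varphi_j\chi_R\,\hat DF_s\,e^{i\lambda\cdot t}\,d\lambda\Big|\le C|U_j|\,e^{-cs\kappa^-(\lambda_j)}J_K(W_j).
\]
On $U_j$, the quantities $J_K(W(\lambda,s))$, $1+s\kappa^-$, and $1+s\gamma$ are comparable to their values at $\lambda_j$. Summing over $j$ proves \eqref{eq:heat1}.

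Let $\psi$ be the sum of those $\varphi_j$ for which $s\kappa(\lambda_j)<1$. Then
\[
F_s-F_\infty=\sum_{s\kappa(\lambda_j)\ge1}\varphi_j(F_s-F_\infty)+\sum_{s\kappa(\lambda_j)<1}\varphi_jF_s-\psi F_\infty.
\]
We treat both sums as before. In the first we use part 3 of the proposition, and in the second we use $s\gamma\le s\kappa^-+1$ at $\lambda_j$. They contribute the first term of \eqref{eq:heat2}.

The function $\psi F_\infty$ vanishes unless $0<s\kappa<2$. On $\{\kappa>0\}$, the cutoff $\psi$ satisfies \eqref{eq:symb} for the family $|A_\lambda|$, because $\|\eta\|_{W(\lambda,s)}\le\|\eta\|_{|A_\lambda|}$. We repeat the argument with a partition for that family. At each center we use the first bound in part 3 at the time $1/\kappa$, for which $W\approx|A|$. This gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Integrate \eqref{eq:heat2} in $s$. The part of the first term with $s\gamma(\lambda)\le1$ is bounded by the left side of \eqref{eq:polar}. For the rest, fix $\lambda$ with $\gamma=\gamma(\lambda)>0$ and put $W_*=|A_\lambda|+\gamma$. For $s\ge1/\gamma$ we have $W(\lambda,s)\le W_*\le s\gamma W(\lambda,s)$. If $\kappa>0$, then $|A_\lambda|\le W_*\le2|A_\lambda|$. By \eqref{eq:J}, the remaining contributions at $\lambda$ are at most
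\[
C\gamma^{-1}J_K(W_*)\le C\int_{1/(2\gamma)}^{1/\gamma}J_K(W(\lambda,s))\,ds.
\]
So \eqref{eq:polar} gives $|DN_R|\le C\E_D$ for all $R$. This proves smoothness on $\Omega$ and part 1.

For part 2, suppose that $S=0$ and $(z,0)\in\Omega$. The integrand defining $\tr N_R(z,0)$ is nonnegative. By Fatou's lemma, \eqref{eq:real1}, and polar coordinates,
\[
\tr N(z,0)\ge c\int_{\R^m}\int_0^{1/\gamma(\lambda)}\det W(\lambda,s)\,e^{-|z|_{W(\lambda,s)}^2}\,ds\,d\lambda=c'\E(z,0).
\]
Suppose that $|t|_W\le c_0|z|_W^2$ for all admissible $W$. The segment from $(z,0)$ to $(z,t)$ lies in $\Omega$. Part 1, applied to the derivative in the direction $t$, gives $|N(z,t)-N(z,0)|\le Cc_0\E(z,0)$. Since $\E(z,t)\le\E(z,0)$, a small $c_0$ yields part 2.
\end{proof}

\section{The Case of a Single Control Distance}\label{sec:iff}

To prove Theorem \ref{thm:iff}, we show that the Fourier transform of $N$ does not decay along a bad direction.

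\begin{lem}\label{lem:nodecay}
There are constants $c,\delta>0$ so that if $\gamma(\lambda)\le\delta$, then
\[
u(\lambda):=\int_0^\infty\int_{\C^n}\tr(F_s-F_\infty)(A_\lambda;z,z^*)\,e^{-|z|^2}\,dz\,ds\ge c.
\]
\end{lem}

\begin{proof}
Let $\theta(s)=\det W(\lambda,s)/\det(1+W(\lambda,s))$. This is a product of $n$ decreasing factors, one for each eigenvalue, and $\theta(1)\ge2^{-n}$. By \eqref{eq:real1}, $\int\tr F_s\,e^{-|z|^2}dz\ge c\theta(s)$ for $s\le1/\gamma$. If $\kappa\le0$, then $F_\infty=0$ and the lemma follows.

If $\kappa>0$, Proposition \ref{prop:key}, part 3, controls $F_\infty$, and it controls $F_s-F_\infty$ for $s\ge1/\gamma$. We obtain
\[
u(\lambda)\ge c\int_0^{1/\gamma}\theta(s)\,ds-C\gamma^{-1}\theta(1/\gamma).
\]
The factor of $\theta$ that belongs to an eigenvalue of modulus $\gamma$ is at least $1/(1+s)$, and at $s=1/\gamma$ it is at most $2\gamma$. Hence
\[
\int_0^{1/\gamma}\theta(s)\,ds\ge\tfrac12\log(1+1/\gamma)\,\gamma^{-1}\theta(1/\gamma).
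\]
For small $\delta$ the negative term is absorbed, and $u\ge\frac c2\int_0^1\theta\,ds\ge c\,2^{-n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
We saw after Theorem \ref{thm:main} that 3 implies 1, and clearly 1 implies 2.

Assume 2. Since $N$ is homogeneous of degree $2-Q>-Q$, its restriction extends to a homogeneous function that is locally integrable on all of $G$. No nonzero distribution supported at the origin has this degree, so the extension equals $N$. In particular, $N$ is absolutely integrable against Schwartz functions.

Suppose that $\nu\in\B$. Choose a nonzero Schwartz function $g(t)$ for which $\check g(\eta)=\int g(t)e^{i\eta\cdot t}dt$ is nonnegative and supported in $\{\|A_\eta\|\le\delta\}$. For $r>0$ we have $\gamma(r\nu+\eta)\le\|A_\eta\|$. Lemma \ref{lem:nodecay} gives
\[
\int_G\tr N(z,t)\,e^{-|z|^2}g(t)e^{-ir\nu\cdot t}\,dz\,dt=c\int u(r\nu+\eta)\check g(\eta)\,d\eta\ge c'>0.
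\]
As $r\to\infty$, this contradicts the Riemann--Lebesgue lemma. Thus 2 implies 3.

By \cite{PR}, $\Boxb$ is hypoelliptic on $(0,q)$-forms if and only if no $A_\nu$ has at most $q$ positive and at most $n-q$ negative eigenvalues. This means that $\kappa<0$ on $S^{m-1}$. So 4 implies 3. Conversely, suppose that $\B=\emptyset$ and that $\Boxb$ is not hypoelliptic. Then $\kappa(\nu)>0$ for some $\nu$, and $A_{\pm\nu}$ is invertible. This settles $m=1$. If $m\ge2$, the sphere is connected, so $\kappa>0$ on all of it and every $A_\nu$ is invertible.
\end{proof}

\section{The Transversal Case}\label{sec:trans}

We now prove Theorem \ref{thm:trans}. Constants may depend on $M$, and we assume $\frac12\le\rho(x)\le2$. The main step is the estimate
\begin{equation}\label{eq:goal}
|DN_R(x)|\le C_K\int_{\R^m}e^{-c\kappa^-(\lambda)}J_K(W(\lambda,1))\,d\lambda
\end{equation}
for all large $K$. We write $N_R$ as $\int_{1/R}^1H_{s,R}\,ds$ plus the inverse transform of $\chi_RV_R$, where
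\[
V_R=\int_1^R(F_s-F_\infty)\,ds-(1-R^{-1})F_\infty.
\]

\subsection{Small times}
Replace $\lambda$ by $\lambda/s$ in \eqref{eq:heat1}. For $W=W(\lambda,1)$ we have $\rho_W(x)\ge c$. So for $s\le1$,
\[
s^{-m}J_K(W/s)\le Cs^{K-n-m-\ord/2}J_K(W).
\]
Thus $\int_{1/R}^1H_{s,R}\,ds$ satisfies \eqref{eq:goal}.

\subsection{Large times}
Take a partition of unity for $W(\lambda,1)$ with a small radius $\delta$, to be chosen below. Let $\varphi$ be one of its members, with cell $U_0$ and center $\lambda_0$, and put $W_0=W(\lambda_0,1)$. It suffices to prove
\begin{equation}\label{eq:cell}
\Big|\int\varphi\chi_R\,\hat DV_R\,e^{i\lambda\cdot t}\,d\lambda\Big|\le C|U_0|\,e^{-c\kappa^-(\lambda_0)}J_K(W_0).
\end{equation}
Let $E$ be the spectral subspace of $A_{\lambda_0}$ for the interval $(-1,1)$, and let $d(\eta)$ be the compression of $A_\eta$ to $E$.

There is a constant $C_0$ with the following property: if $|\lambda_0|>C_0(1+\gamma(\lambda_0))$, then $d$ maps $\R^m$ onto the Hermitian forms on $E$ and has a right inverse $T$ with $|T\beta|\le C_0\|\beta\|$. Indeed, consider any sequence of centers with $|\lambda_0|/(1+\gamma(\lambda_0))\to\infty$. Along a subsequence, $\lambda_0/|\lambda_0|$ converges to some $\nu\in\B$ and $E$ converges to a subspace of $\ker A_\nu$. The limiting map is onto by transversality, so the right inverses are bounded along the subsequence.

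\emph{Case 1: $E\ne0$ and $|\lambda_0|\le C_0(1+\gamma(\lambda_0))$.} Here $\kappa(\lambda_0)<1$, so $1+\rho_{W_0}(x)^2\le C(1+\kappa^-(\lambda_0))$. No oscillation is needed. By Corollary \ref{cor:key} and Cauchy's estimates,
\[
|\hat DV_R|\le C[D]_{W_0}\big(w(\lambda)+\det W_0\,e^{-c\kappa^-(\lambda)}\big)\quad\text{on }U_0.
\]
If $\gamma(\lambda_0)\ge1$, this is at most $C[D]_{W_0}\det W_0\,e^{-c\kappa^-(\lambda_0)}$, and \eqref{eq:cell} follows with a smaller $c$. Only finitely many cells of this case have $\gamma(\lambda_0)<1$. For those we use the local integrability of $w$.

\emph{Case 2: all other cells.} Now $T$ exists (trivially if $E=0$). We integrate by parts along the level sets of a Schur complement. For $\zeta\in\C^m$ near $\lambda_0$, write, relative to $E^\perp\oplus E$,
\[
A_\zeta=\begin{pmatrix}a&b\\b'&d\end{pmatrix}=P'\begin{pmatrix}a&0\\0&\beta\end{pmatrix}P,\qquad
P=\begin{pmatrix}1&a^{-1}b\\0&1\end{pmatrix},\quad P'=\begin{pmatrix}1&0\\b'a^{-1}&1\end{pmatrix},
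\]
where $\beta=d-b'a^{-1}b$. At $\lambda_0$ we have $b=b'=0$, and the diagonal blocks satisfy $|a_0|\ge1$ and $\|d_0\|<1$. Hence, for $\|\zeta-\lambda_0\|_{W_0}<1/4$, each of the matrices
\begin{equation}\label{eq:blocks}
|a_0|^{-1/2}(a-a_0)|a_0|^{-1/2},\qquad W_0^{1/2}(P-1),\qquad(P'-1)W_0^{1/2},\qquad\beta-d_0
\end{equation}
is $O(\|\zeta-\lambda_0\|_{W_0})$. The differential of $\beta$ at $\lambda_0$ is $\eta\mapsto d(\eta)$.

Let $Y=\{\eta\in\R^m:d(\eta)=0\}$, and put $y=\zeta-\lambda_0-Td(\zeta-\lambda_0)\in Y\otimes\C$. The differential of $\zeta\mapsto(y,\beta)$ at $\lambda_0$ has the inverse $(y,\beta)\mapsto y+T\beta$. Since $W_0\ge1$, we have $\|T\beta\|_{W_0}\le C\|\beta\|$. By Cauchy's estimates and the inverse function theorem, $(y,\beta)$ are therefore holomorphic coordinates on a set
\[
\|y\|_{W_0}<\delta_1,\qquad\|\beta-d_0\|<\delta_1.
\]
The radius $\delta_1$ and the bounds on the coordinate change, measured with $\|\cdot\|_{W_0}$, do not depend on the cell. Real $\zeta$ correspond to real $y$ and Hermitian $\beta$. After fixing $\delta_1$ below, we choose $\delta$ so that $U_0$ lies in the set with radii $\delta_1/2$.

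Fix a Hermitian $\beta$ and put $A=a_0\oplus\beta$. As $y$ varies, $A_\zeta=P'(A+B)P$ with $B=(a-a_0)\oplus0$. Take $\xi=(P-1)z$ and $\xi'=z^*(P'-1)$, so that $f_s(p)=F_s(A_\zeta;z,z^*)$. We have $|z|\le2$, and $|A|+s^{-1}\le CW_0$ for $s\ge1$. By \eqref{eq:blocks}, if $\delta_1$ is small, then Corollary \ref{cor:key} applies for all $s\ge1$ at once. It still applies when $z$ and $z^*$ are moved independently by a small amount in $|\cdot|_{W_0}$, which controls the $z$-derivatives.

Moreover, $|A|\ge W_0-2$ and $|\kappa(A)-\kappa(\lambda_0)|\le1$, and every eigenvalue of $A$ has modulus at least $c|\det\beta|$. (We set $\det\beta=1$ if $E=0$.) We integrate in $s$ by means of \eqref{eq:log}. It follows that, for invertible $\beta$, the function $\hat DV_R$ extends holomorphically in $y$ and
\begin{equation}\label{eq:fiber}
|\hat DV_R|\le C[D]_{W_0}\det W_0\,e^{-c\kappa^-(\lambda_0)-c|z|_{W_0}^2}\big(1+\big|\log|\det\beta|\big|\big).
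\end{equation}

The phase is $\zeta\cdot t=\lambda_0\cdot t+y\cdot t+Td(\zeta-\lambda_0)\cdot t$. The last term is holomorphic and uniformly bounded, because $T$ is bounded in the Euclidean norm and $|t|\le4$. We include its exponential and the Jacobian in the amplitude. For the same reason, the splitting $\eta=(\eta-Td(\eta))+Td(\eta)$ shows that
\[
|t|_{W_0}\le C+C\sup\{\eta\cdot t:\eta\in Y,\ \|\eta\|_{W_0}\le1\}.
\]
Integration by parts in $y$ thus gains the factor $(1+|t|_{W_0})^{-K}$ over \eqref{eq:fiber}. Since $\log|\det\beta|$ is locally integrable on the Hermitian matrices, integration in $\beta$ gives \eqref{eq:cell}. This proves \eqref{eq:goal}.

\subsection{The majorant}
Write $J_K$ for $J_K(W(\lambda,1))$. If $\kappa(\lambda)>0$, then $W(\lambda,1)\ge\gamma(\lambda)$, and so $\rho_{W(\lambda,1)}(x)^2\ge c\gamma(\lambda)$. Consequently $e^{-c\kappa^-}J_{K+K'}\le C(1+\gamma)^{-K'}J_K$ for all $\lambda$. By dilation and \eqref{eq:J},
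\[
\int_{\gamma\le2^j}J_K\,d\lambda\le2^{j(n+m+\ord/2)}\int_{\gamma\le1}J_K\,d\lambda.
\]
Taking $K'$ large and summing over $j\ge0$, we obtain \eqref{eq:trans} for $N_R$, uniformly in $R$. Restricting \eqref{eq:polar} to $\gamma\le1$ and $\frac12\le s\le1$ shows that the right side of \eqref{eq:trans} is at most $C\E_D$.

Let $x=(z,t)\notin\Sigma$. We claim that $\rho_{W(\lambda,1)}^2\ge c|\lambda|^{1/2}$ near $x$ whenever $\gamma(\lambda)\le1$. If not, there are points $x_k=(z_k,t_k)\to x$ and matrices $W_k=W(\lambda_k,1)$ with $\gamma(\lambda_k)\le1$ and $\rho_{W_k}(x_k)^2=o(|\lambda_k|^{1/2})$. Then $|\lambda_k|\to\infty$, and we may assume that $\lambda_k/|\lambda_k|\to\nu\in\B$. The bound on $|z_k|_{W_k}$ gives $A_\nu z=0$.

Let $E_k$ be the spectral subspaces of $A_{\lambda_k}$ that converge to $\ker A_\nu$. Suppose that the form $A_\eta$ vanishes on $\ker A_\nu$. By transversality there are $\eta_k\to\eta$ so that the form $A_{\eta_k}$ vanishes on $E_k$. Since $W_k\ge c|\lambda_k|$ on $E_k^\perp$ and $W_k\ge1$, we get $\|\eta_k\|_{W_k}\le C|\lambda_k|^{-1/2}$. Hence
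\[
|\eta_k\cdot t_k|\le\|\eta_k\|_{W_k}|t_k|_{W_k}\to0.
\]
So $t$ annihilates every such $\eta$, which means that $x\in G_\nu$. This contradiction proves the claim. For large $K$, the right side of \eqref{eq:trans} is therefore bounded near $x$. Thus $N$ is smooth near $x$ and satisfies \eqref{eq:trans}.

\subsection{The singular set}
The origin is singular because $N$ is nonzero and homogeneous of negative degree. Let $\nu\in\B$ and $E=\ker A_\nu$. The subgroup $G_\nu$ is itself a quadric, and its directional Levi forms are all the Hermitian forms on $E$. If $A_\nu$ has $n^+$ positive eigenvalues, then $0\le q-n^+\le\dim E$. So the projection kernel $S^\nu$ of $G_\nu$ in degree $q-n^+$ is nonzero.

The support of $S^\nu$ is all of $G_\nu$. Indeed, $S^\nu$ is annihilated by the Kohn Laplacian of $G_\nu$, which has analytic coefficients and a scalar principal symbol. By Holmgren's theorem, every exterior normal to the support annihilates the horizontal vector fields. By Bony's theorem \cite[Th\'eor\`eme 2.1]{Bony}, a closed set with this property is invariant under the flows of those fields. These flows join any two points of $G_\nu$.

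The partial Fourier transform of $e^{-ir\nu\cdot t}S$ at $\eta$ is a constant times $F_\infty(rA_\nu+A_\eta;z,z^*)$. For almost every $\eta$, the compression of $A_\eta$ to $E$ is invertible. As $r\to\infty$, the matrix $rA_\nu+A_\eta$ has $n-\dim E$ eigenvalues tending to $\pm\infty$. The two corresponding spectral subspaces converge to the positive and negative subspaces of $A_\nu$, and the remaining part of the matrix converges to that compression.

By \eqref{eq:diag}, $F_\infty\,dz$ is either zero or a Gaussian measure of mass $(2\pi)^n$ times a projection. Dominated convergence in $\eta$ now shows that $e^{-ir\nu\cdot t}S$ converges to a positive multiple of $S^\nu$, regarded as a distribution carried by $G_\nu$. Here forms on $E$ are wedged with the top form of the positive subspace of $A_\nu$.

If $N$ were smooth near a point of $G_\nu\setminus\{0\}$, then $S=\delta_0-\Boxb N$ would be smooth there too, and the limit would vanish near that point. This is impossible, since $S^\nu$ has full support. Theorem \ref{thm:trans} is proved. \qed

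\section{The Estimate for Almost Every $t$}\label{sec:ae}

Let $g_k(A)$ be the sum of the squared moduli of the $k\times k$ minors of $A$. Hironaka's theorem \cite{Hir} provides a compact real analytic manifold and an analytic map $\Pi$ from it to $S^{m-1}$, with two properties. First, $\Pi$ is a diffeomorphism between open sets of full measure. Second, in suitable coordinates $u$ centered at any point, the Jacobian of $\Pi$ and each $g_k(A_{\Pi(u)})$ that is not identically zero are monomials times nonvanishing functions. For $m=1$ we take $\Pi$ to be the identity.

\begin{lem}\label{lem:normal}
Near $u=0$ we have $A_{\Pi(u)}=\Gamma(u)^*\Delta(u)\Gamma(u)$, where $\Gamma$ is analytic and invertible, and $\Delta$ is diagonal with entries of the form $0$ or $\pm u^\alpha$.
\end{lem}

\begin{proof}
We use induction on the size of the matrix, assuming only that each $g_k$ is identically zero or comparable to the square of a monomial. If $g_1\approx u^{2\alpha}$, then every entry is $O(|u^\alpha|)$ and hence divisible by $u^\alpha$. The quotient matrix is nonzero at $0$. A constant congruence makes its first entry nonzero, and elimination reduces it by an analytic congruence to $(\pm1)\oplus A'$. Invertible congruences change $g_k$ by bounded factors, and $g_k((\pm1)\oplus A')\approx g_{k-1}(A')$. So $A'$ satisfies the same assumption.
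\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
Cover the manifold by the interiors of finitely many closed cubes in such charts, and set
\[
\omega(t)=\min_{\text{cubes}}\ \min_u\Big(|\Pi(u)\cdot t|+\sum_j|u_j\p_{u_j}\Pi(u)\cdot t|\Big).
\]
This function is continuous and homogeneous of degree one. Stratify each chart according to which $u_j$ vanish. Over each stratum, the set $\{(u,t):\Pi(u)\cdot t=0\}$ is a manifold, because $\Pi(u)\ne0$. If $\omega(t)=0$, then $t$ is a critical value of the projection of one of these manifolds to $\R^m$. By Sard's theorem, $\omega>0$ almost everywhere.

By homogeneity we may assume $\frac12\le\rho(x)\le2$. Let $\chi_0\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. Then $\int_0^\infty(F_s-F_\infty)\,ds$ is the sum of $\int_0^\infty\chi_0(s|\lambda|)F_s\,ds$ and
\[
V=\int_0^\infty(1-\chi_0(s|\lambda|))(F_s-F_\infty)\,ds-|\lambda|^{-1}F_\infty\int_0^\infty\chi_0(s)\,ds.
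\]
The first summand is the transform of $\int_0^\infty s^{-Q/2}\Xi(s^{-1/2}z,s^{-1}t)\,ds$ for a Schwartz function $\Xi$. This kernel satisfies \eqref{eq:BR}.

For $V$, we use a partition of unity subordinate to the cubes. In each orthant of a chart we write $u_j=\pm e^{y_j}$, $r=e^{y_0}$, and $\lambda=r\Pi(u)$. Let $y$ be real, and let $y'$ be a small complex increment. Passing from $y$ to $y+y'$ changes $u$ by $O(|y'|)$ and multiplies each entry of $r\Delta$ by the exponential of a linear function of $y'$. By Lemma \ref{lem:normal},
\[
A_{\lambda(y+y')}=P'A_{\lambda(y)}P,
\]
where $P$ and $P'$ are holomorphic in $y'$, both are $1+O(|y'|)$, and $P'=P^*$ for real $y'$.

Only times $s\ge c/r$ occur in $V$, and for these $W(\lambda,s)\le Cr$. Take $B=0$, $\xi=(P-1)z$, and $\xi'=z^*(P'-1)$. Then Corollary \ref{cor:key} applies for $|y'|\le c(1+r)^{-1/2}$. Cauchy's estimates and integration in $s$ give
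\[
|\p_y^\alpha\hat DV|\le C_\alpha(1+r)^{|\alpha|/2}\,r^{n-1+\ord/2}\big(1+w(\Pi(u))\big).
\]
The cutoffs have bounded $y$-derivatives, and each $y$-derivative of the density $d\lambda/dy$ is bounded by a multiple of that density.

The phase $\lambda\cdot t$ has $y$-gradient of size at least $cr\omega(t)$, and all of its $y$-derivatives are $O(r)$. Cut the $y$-space smoothly into cubes of side comparable to $(1+r)^{-1/2}$. After such a cube is rescaled to unit size, the phase is a linear function plus a function with bounded derivatives. Integration by parts gains the factor $(1+r\omega(t)/\sqrt{1+r})^{-K}$. Since $w$ is integrable on the sphere, the pieces have total size at most
\[
C\int_0^\infty r^{n+m-2+\ord/2}\Big(1+\frac{r\omega(t)}{\sqrt{1+r}}\Big)^{-K}dr\le C\omega(t)^{2-Q-\ord}
\]
for large $K$. The sum converges locally uniformly on $\{\omega>0\}$ for every $D$. This proves both the smoothness and the estimate.
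\end{proof}

\section{Examples}\label{sec:ex}

We write $\sigma=1/s$, so that $ds$ becomes $\sigma^{-2}d\sigma$. The range $\sigma\ge1$ in \eqref{eq:E} always contributes $O(\rho^{2-Q})$.

\begin{example}
Let $n=m$ and $A_\lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. This product of Heisenberg groups is the basic case of \cite{NRS}. With $\rho_j^2=|z_j|^2+|t_j|$, we have $\rho_W^2=\sum(|\lambda_j|+\sigma)\rho_j^2$. In \eqref{eq:polar}, some $|\lambda_k|$ is at most $\sigma$. Each other $\lambda_j$ contributes $\rho_j^{-4}$, and the pair $(\lambda_k,\sigma)$ contributes $\rho^{-2}$. In every degree,
\[
|N|\le C\rho^2\prod_{j=1}^n\rho_j^{-4}.
\]
\end{example}

\begin{example}
As in \cite{BRn}, let $A_\nu=A_\nu'\oplus0$, where each $A_\nu'$ is invertible and there are $k\ge2$ null variables. Write $z=(z',z'')$ accordingly, and put $d^2=|z'|^2+|t|$. For $\sigma\le1$ we have $W\approx1\oplus\sigma$, so
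\[
|N|\le C\int_0^1\frac{\sigma^{k-2}\,d\sigma}{(d^2+\sigma\rho^2)^{n+m-1}}\le\frac{C}{\rho^{2(k-1)}d^{2(n+m-k)}}.
\]
\end{example}

\begin{example}
Let $\phi(z,z)=(2|z_1|^2,2\Rre(z_1\bar z_2))$, the quadric studied in \cite{BR3}. The eigenvalues of $A_\nu$ are $\nu_1\pm1$. For $\sigma\le1$, the set $\{\gamma(\nu)<\sigma\}$ has measure comparable to $\sqrt\sigma$. On it, $W\approx\operatorname{diag}(1,\sigma)$ and $|t|_W\approx|t_1|+\sqrt\sigma\,|t_2|$. With $d^2=|z_1|^2+|t_1|$,
\[
\E\approx\int_0^1\frac{\sigma^{-1/2}\,d\sigma}{(d^2+\sqrt\sigma\,|t_2|+\sigma|z_2|^2)^3}\approx\frac1{d^4\,(d^2+d|z_2|+|t_2|)}.
\]
This bounds $|N|$ for $q=0,1,2$. In the solvable degrees $q=0,2$ we also obtain $|N(z,0)|\approx|z_1|^{-5}|z|^{-1}$.
\end{example}

\begin{example}
Let $M$ be any transversal quadric of codimension two with $\B\ne\emptyset$. Then $\B$ is finite, the kernels of its Levi forms are lines, and $\gamma$ is comparable to the distance to $\B$. Near $\nu\in\B$, the admissible matrices with $\sigma\le1$ are comparable to $|A_\nu|+\sigma$, and they occur on an arc of length $O(\sigma)$. With $d_\nu^2=|A_\nu z|^2+|\nu\cdot t|$,
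\[
|N|\le C\sum_{\nu\in\B}\int_0^1\frac{d\sigma}{(d_\nu^2+\sigma\rho^2)^{n+1}}\le C\sum_{\nu\in\B}\frac1{\rho^2d_\nu^{2n}}.
\]
\end{example}

\begin{example}\label{ex:free}
Let $n=2$, identify $\R^4$ with the Hermitian $2\times2$ matrices, and let $\phi(z,z)=zz^*$. Then $A_\lambda=\lambda$ and $M$ is transversal. Put $X=t+izz^*$. For every $q$ we have $\Sigma=\{\det X=0\}$. The points $(0,t)$ with $\det t<0$ lie neither in $\Sigma$ nor in $\Omega$.

Let $\rho(x)=1$, $\gamma(\lambda)\le1$, and $W=W(\lambda,1)$. Let $v$ be a unit eigenvector of $\lambda$ for the eigenvalue of largest modulus $r$. We have $\rho_W^2\ge\|W^{1/2}XW^{1/2}\|$. So $\rho_W^2\le T$ forces
\[
(1+r)|\det X|\le T^2\qquad\text{and}\qquad|Xv|^2\le T^2/(1+r).
\]
Since $\|X\|\approx1$, the second condition confines $v$ to a subset of $\C P^1$ of measure $O(T^2/(1+r))$. In the variables $v$ and the two eigenvalues, Lebesgue measure has density $O((1+r)^2)$. Hence the integral of $\det W$ over $\{\gamma\le1,\ \rho_W^2\le T\}$ is $O(T^8|\det X|^{-3})$. Summing over dyadic $T\ge1$ in \eqref{eq:trans} and rescaling, we find that
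\[
|N(z,t)|\le\frac{C\rho(z,t)^2}{|\det(t+izz^*)|^3},\qquad q=0,1,2.
\]
\end{example}

\end{document}
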